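\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\GC}{\mathcal{C}_1}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Diameters in supercritical percolation]{Diameters in supercritical percolation\\ on the hypercube and on tori\\ via Feller's diffusion}
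\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider distances in $\GC$, the largest component of bond percolation on a high-dimensional graph with $V$ vertices, at $p=(1+\epsilon)p_c$ where $\epsilon\to0$ and $\epsilon^3V\to\infty$. On the complete graph, Ding, Kim, Lubetzky and Peres, and Riordan and Wormald, showed that the diameter of $\GC$ is asymptotic to $(3/\epsilon)\log(\epsilon^3V)$. Their proofs use a structure theorem or a comparison with a branching process, and neither is available near the critical window once the graph has geometry.

We prove that the same law holds on the hypercube throughout this regime. We also prove it on the torus $\Z_n^d$ of large fixed dimension, for $n^{-d/3}\ll\epsilon\ll n^{-2}$. There the unit of length depends on the lattice, but the diameter is still asymptotic to three times the typical distance. The main step shows that a growing cluster forgets the region explored before it, uniformly over the shape of that region. It follows that intrinsic balls grow like Feller's branching diffusion, even after conditioning on the rare events that determine the diameter.
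\end{abstract}

\maketitle

\section{Introduction}

Bond percolation on a finite graph $G$ keeps each edge independently with probability $p$. When $G$ is complete this is the Erd\H{o}s--R\'enyi random graph, whose phase transition is expected to describe that of every high-dimensional graph. For a transitive graph on $V$ vertices, Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{B1,B2} defined $p_c$ as the parameter at which the expected size of the cluster of a vertex is $\lambda V^{1/3}$, where $\lambda$ is a small constant. They showed that on the hypercube and on high-dimensional tori, the largest component $\GC$ has order $V^{2/3}$ when $p=(1+O(V^{-1/3}))p_c$. Van der Hofstad and Nachmias \cite{HN} then proved that on the hypercube $|\GC|=(2+o(1))\epsilon V$ with high probability (w.h.p.) when $p=(1+\epsilon)p_c$ and $V^{-1/3}\ll\epsilon\ll1$.

Much less is known about the shape of this emerging giant. On the complete graph its diameter is $(3+o(1))\epsilon^{-1}\log(\epsilon^3V)$, by the work of Ding, Kim, Lubetzky and Peres \cite{DKLP} and of Riordan and Wormald \cite{RW}. Our first result is that the hypercube obeys the same law, however slowly $\epsilon^3V$ diverges and however slowly $\epsilon$ vanishes.

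\begin{maintheorem}\label{main-cube}
Let $\GC$ be the largest component of percolation on $\{0,1\}^m$ with $p=(1+\epsilon)p_c$, where $\epsilon\to0$ and $\epsilon^32^m\to\infty$. Let $x,y$ be independent uniform vertices of $\GC$. Then w.h.p.,
\[
\diam(\GC)=\frac{3+o(1)}{\epsilon}\log(\epsilon^32^m)\,,\qquad
\dist_{\GC}(x,y)=\frac{1+o(1)}{\epsilon}\log(\epsilon^32^m)\,.
\]
\end{maintheorem}

The method does not need the degree to diverge. It applies to tori of fixed dimension, where a positive fraction of the open edges lie on short cycles.

\begin{maintheorem}\label{main-torus}
Fix $d$ sufficiently large. Let $\GC$ be the largest component of percolation on $\Z_n^d$ with $p=(1+\epsilon)p_c(\Z^d)$, where $\epsilon^3n^d\to\infty$ and $\epsilon=o(n^{-2})$. Let $x,y$ be independent uniform vertices of $\GC$. There is a deterministic $\gamma=(1+O(1/d))\epsilon$ such that w.h.p.,
\[
\diam(\GC)=\frac{3+o(1)}{\gamma}\log(\epsilon^3n^d)\,,\qquad
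\dist_{\GC}(x,y)=\frac{1+o(1)}{\gamma}\log(\epsilon^3n^d)\,.
\]
The same holds, with $\gamma\asymp\epsilon$, on the spread-out torus of any dimension $d>6$ and sufficiently large fixed range.
\end{maintheorem}

(Distances are measured along open paths. The rate $\gamma$ is defined in \eqref{eq-gamma}. Both theorems rest on a result for general transitive graphs, Theorem~\ref{thm-general}.)

Distances in the neighboring regimes have been studied extensively. Below the critical window of the hypercube, Hulshof and Nachmias \cite{HuN} showed that the largest diameter of a component is $(1+o(1))\epsilon^{-1}\log(\epsilon^3V)$. Inside the window the diameter has order $V^{1/3}$ \cite{NP,KN,HH}. Scaling limits at criticality were obtained by Blanc-Renaudie, Broutin and Nachmias \cite{BBN} for the hypercube, by Blanc-Renaudie and Nachmias \cite{BN} for the torus, and by Blanc-Renaudie and Hutchcroft \cite{BH} for $\Z^d$.

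On the supercritical side, the closest results give orders of magnitude. For fixed $\epsilon>0$, Anastos, Diskin, Lichev and Zhukovskii \cite{ADLZ} proved that the giant of the hypercube has diameter $\Theta(m)$. On $\Z^d$ in high dimensions, Gu, Hutchcroft and Li \cite{GHL} showed that the time constant of the infinite cluster has order $\epsilon^{-1/2}$. Their argument avoids estimates on large finite clusters. For the diameter one cannot avoid the corresponding rare events, and one needs their exact exponential rate.

\begin{remark*}
By \cite{GHL}, crossing the torus should take order $n\epsilon^{-1/2}$ steps, so the formula in Theorem~\ref{main-torus} should fail when $\epsilon\gg n^{-2}\log^2n$. We do not treat $\epsilon\gtrsim n^{-2}$. We also do not prove that $\gamma/\epsilon$ converges for fixed $d$.
\end{remark*}

The reason for the constant $3$ is the same as in \cite{DKLP,RW}. An extremal path has a middle part of typical length, and two thin ends that are each about as long. The proof has three steps.
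\begin{enumerate}[\indent 1.]
\item Deleting an arbitrary set of moderate size changes the probability that a vertex has a large ball around it. We show that it does not change the law of the growth of that ball, given that it is large.
\item Hence balls grow like Feller's diffusion. For this process the rate of growth equals the rate of decay of the probability of staying alive and small. By the uniformity in Step~1, both rates persist over $\log(\epsilon^3V)$ units of time.
\item Two balls of volume slightly above $\epsilon^{-2}\sqrt{\epsilon^3V}$ meet quickly, with overwhelming probability.
\end{enumerate}

Step~1 is related to the constructions of the incipient infinite cluster in \cite{HJ,CCHS}. It is proved by a contraction argument, in which we restart a path where it meets the deleted set. This is in the spirit of the lace expansion \cite{HS} and of \cite{DP}. We also use the equidistribution of long paths, as in \cite{HN}, and sprinkling on slightly subcritical clusters, as in \cite{BBN}.

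Section~\ref{sec-prelim} states the hypotheses and the known estimates that we use. Section~\ref{sec-balls} carries out Steps~1 and~2. Section~\ref{sec-young} carries out Step~3, and proves Theorem~\ref{main-torus} and the case $\epsilon<m^{-2}$ of Theorem~\ref{main-cube}. Section~\ref{sec-cube} extends Theorem~\ref{main-cube} to all $\epsilon=o(1)$.

\section{Preliminaries and notation}\label{sec-prelim}

Let $G$ run through a sequence of finite connected transitive graphs with $V\to\infty$ vertices and degree $m$. Fix a vertex $o$, and let $P$ be the transition matrix of simple random walk on $G$. All paths are self-avoiding, and all percolation parameters are coupled monotonically. The matrix $\tau_u(x,y)=\P_u(x\leftrightarrow y)$ is positive semidefinite \cite{AN}, and we write $\chi(u)$ for its row sum. Products of kernels are matrix products, and $\tau_u(y,W)=\sum_{z\in W}\tau_u(y,z)$. Define $p_c$ by $\chi(p_c)=\lambda V^{1/3}$, and set
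\[
p=(1+\epsilon)p_c\,,\quad q=(1-\epsilon)p_c\,,\quad \tau=\tau_q\,,\quad r=\lfloor1/\epsilon\rfloor\,,\quad N=\epsilon^3V\,.
\]
We assume $r,N\to\infty$. The parameter is $p$ unless another one is named. We write $N^{-\omega}$ for a quantity that is eventually smaller than every fixed power of $1/N$. Constants $c,C$ may depend on other fixed parameters, but those in $O(\beta)$ are absolute.

Our first hypothesis is the triangle condition of \cite{B1}: for a sufficiently small fixed $\beta>0$,
\begin{equation}\label{hyp-T}\tag{T}
\tau_{p_c}^3(x,y)\le\one_{\{x=y\}}+\beta\qquad\text{for all }x,y\,.
\end{equation}
Let $\ell_\delta(x,y)$ be the probability that $x$ and $y$ are joined by a $q$-open path of length at least $\delta r$, and let $\|\ell_\delta\|$ be the largest entry of $\ell_\delta$. The second hypothesis is that long paths equidistribute:
\begin{equation}\label{hyp-M}\tag{M}
\|\ell_\delta\|\le(1.1+o(1))\,r/V\qquad\text{for every fixed }\delta>0\,.
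\end{equation}
We assume both until Section~\ref{sec-cube}. With two exceptions, noted there, we use \eqref{hyp-M} only through the weaker statement that for some $\Lambda\ge\log^5N$,
\begin{equation}\label{hyp-weak}\tag{M$'$}
\|\ell_\delta\|\le C_\delta/(r^2\Lambda)\qquad\text{for every fixed }\delta>0\,.
\end{equation}
Under \eqref{hyp-M} we take $\Lambda=N$.

By \cite[Theorems 1.1 and 1.2]{B1}, condition \eqref{hyp-T} implies
\begin{equation}\label{eq-chi}
mp_c=1+O(\beta)\,,\qquad\chi((1-t)p_c)=(1+O(\beta))/t\quad(\epsilon\le t\le1)\,.
\end{equation}
Applying \eqref{hyp-T} to two neighbors gives $1/m\le2p_c\le2\beta$. By transitivity and the cyclicity of the trace,
\begin{equation}\label{eq-open}
(\tau P\tau^2)(o,o)=(P\tau^3)(o,o)\le\beta\,.
\end{equation}

For a set of vertices $W$, let $\dist_W$ be the distance in the open subgraph of $G\setminus W$. Put $B_W(S,t)=\{v:\dist_W(S,v)\le t\}$. We omit $W$ when it is empty, and write $U(t)=\E|B(o,t)|$. For $u\le p$, a $p$-open path of length $t$ is $u$-open with probability $(u/p)^t$. Hence
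\begin{equation}\label{eq-thinning}
\P(\dist(x,y)\le t)\le(p/u)^t\tau_u(x,y)\,.
\end{equation}
In the same way, for fixed $T$, an open path from $x$ to $y$ with length in $[\delta r,Tr]$ exists with probability at most $C\ell_\delta(x,y)$. From \eqref{eq-chi}, \eqref{eq-thinning} and the tree-graph inequality of \cite{AN}, applied to a tree of geodesics,
\begin{equation}\label{eq-moments}
\begin{gathered}
U(t)\le Ct\quad(1\le t\le r)\,,\qquad U(tr)\le2r\e^{3t}\,,\\
\E|B(o,t)|^k\le2^kk!\,U(t)^{2k-1}\,.
\end{gathered}
\end{equation}

When exploring from a set $S$ in $G\setminus W$, we write $S_R$ for the sphere of radius $R$ and $X_R=W\cup B_W(S,R-1)$. Let $\cF_R$ be generated by the exploration up to radius $R$. Given $\cF_R$, the future is an exploration from $S_R$ in an independent percolation on $G\setminus X_R$. We need the one-arm bound of Kozma and Nachmias \cite{KN}: starting from a single vertex, for every $W$,
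\begin{equation}\label{eq-arm}
\P_u(S_t\ne\emptyset)\le C/t\qquad(u\le p,\ t\le r)\,.
\end{equation}
For $u\le p_c$ their proof uses only the bound $C/\sqrt k$ on the probability that a cluster has size at least $k$, which is \cite[Theorem 1.3]{B1}; see also \cite[Section 2]{HuN}. For $p_c<u\le p$, thin a geodesic as in \eqref{eq-thinning}.

\begin{lemma}\label{lem-conc}
Consider percolation at $u$, where either $u\le p$ and $t\le Tr$, or $u\le q$ and $t$ is arbitrary. Let $F=\sum_{v\in B_W(S,t)}w(v)$ with $0\le w\le1$. Then $\var F\le2U(t)^3|S|$. If $|S|\le kr$ with $k\ge1$, then for fixed $\eta>0$,
\[
\P_u(|F-\E_u F|>\eta kr^2)\le C\e^{-ck}\,.
\]
\end{lemma}
\begin{proof}
Run breadth-first search one edge at a time, and consider the Doob martingale of $F$. Opening the current edge, which leads to a new vertex $v$, adds only vertices within distance $t$ of $v$ along unrevealed edges. So the increments are at most $\bar U=\E_u|B(o,t)|=O(r)$, and the predictable quadratic variation is at most $2\bar U^2|B_W(S,t)|$. This gives the variance bound. Freedman's inequality \cite{Fr} gives
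\[
\P_u\big(|F-\E_u F|>a,\ |B_W(S,t)|\le b\big)\le2\exp\Big(-\frac{ca^2}{r^2b+ra}\Big)\,.
\]
Taking $w=1$ and summing over dyadic $b$ shows that $|B_W(S,t)|\le Ckr^2$ except with probability $C\e^{-ck}$. Now take $a=\eta kr^2$ and $b=Ckr^2$.
\end{proof}

The next lemma will show that a single far pair of vertices forces many such pairs.

\begin{lemma}\label{lem-volume}
Let $t=r\log^{3/4}N$. W.h.p., every vertex $x$ whose sphere of radius $t$ is nonempty satisfies $|B(x,t)|\ge r^2$.
\end{lemma}
\begin{proof}
As in \cite{NP}, if $s\le k=o(rs)$ then
\[
\P(S_s\ne\emptyset,\ |B(o,s)|\le k)\le C(s\wedge r)^{-1}\exp(-cs^2/k)\,.
\]
Indeed, on this event at least $s/4$ radii in $[s/2,s]$ have $|S_R|\le4k/s$. From each of them, by \eqref{eq-arm}, the exploration survives $Ck/s$ more steps with probability at most $1/2$. For $k<s$ the event is empty.

Put $s_i=(2/3)^it$ and $k_i=4^{-i}r^2$. If $x$ violates the lemma, then for some $i\ge0$ we have $|B(x,s_i)|\le k_i$ and $|B(x,s_{i+1})|>k_{i+1}$. Every vertex of the latter ball satisfies the event above with $s=s_i/3$ and $k=k_i$. By Markov's inequality, the probability of a violation is at most
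$CN\sum_i6^i\exp(-c(16/9)^i\log^{3/2}N)=o(1)$.
\end{proof}

\section{Growth of intrinsic balls}\label{sec-balls}

A \emph{test function} is a nonincreasing Lipschitz function $\varphi$ on $[0,\infty)$ that vanishes on $[T,\infty)$. Here $T\ge2$ is fixed and may be enlarged at will. Define
\[
M_\varphi(W,S)=r^{-2}\sum_v\varphi\big(\dist_W(S,v)/r\big)\,.
\]
With $\varphi_0(t)=(1-t)_+$, the \emph{mass} of $S$ in $G\setminus W$ is
\[
Z(W,S)=\frac{\E M_{\varphi_0}(W,S)}{r\,\E M_{\varphi_0}(\emptyset,o)}\le\frac{|S|}r\,.
\]
A sequence $(W,S,k)$ is \emph{admissible} if, for some fixed $A,\eta>0$,
\[
1\le k\le N^{1-\eta}\,,\qquad|S|\le kr\,,\qquad|W|\le Ar^2(k+\log^4N)\,.
\]
No assumption is made on the shape of $W$ or $S$.

\begin{theorem}\label{thm-feller}
Every subsequence has a further subsequence, and constants $\alpha,g=1+O(\beta)$ and $\sigma>0$, along which the following holds for all admissible $(W,S,k)$.
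\begin{enumerate}[\rm(i)]
\item Locally uniformly in $t$,
\[
r^{-2}\,\E|B_W(S,tr)|=\alpha Z(W,S)\int_0^t\e^{gs}\,ds+o(k)\,.
\]
\item If $k$ is bounded and $Z(W,S)\to z$, then $r^{-2}\sum_R|S_R|\delta_{R/r}$ converges in law to $\alpha Z_t\,dt$, where
\[
dZ_t=gZ_t\,dt+\sqrt{2\sigma Z_t}\,dB_t\,,\qquad Z_0=z\,.
\]
Jointly, $Z(X_R,S_R)\to Z_s$ for any deterministic radii $R$ with $R/r\to s$ and $\E|S_R|=O(r)$.
\end{enumerate}
\end{theorem}

Since the sequences are arbitrary, these statements are uniform for fixed $A$ and $\eta$. They may therefore be applied conditionally, at stopping times of an exploration.

\subsection{Forgetting the past}
Let $f(x)$ be either $x$ or $1-\e^{-x}$, and put
\[
h(W,S)=r\,\E f(M_\varphi(W,S))\le C|S|\,.
\]
Note that $|f(x+y)-f(x)-f(y)|\le xy$.

\begin{proposition}\label{prop-forget}
Let $h_1,h_2$ be two functionals of this form, and let
\[
H(W,y)=h_1(W,y)h_2(\emptyset,o)-h_2(W,y)h_1(\emptyset,o)\,.
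\]
If $|W|=o(r^2\Lambda)$, then $H(W,y)\to0$.
\end{proposition}

We will show that all these functionals satisfy the same two approximate linear equations, and that the equations determine their solution up to a scalar. The first lemma splits a set of sources into single vertices.

\begin{lemma}\label{lem-split}
Let $S=\{y_1,y_2,\dots\}$. Put $W_i=W\cup B_W(\{y_1,\dots,y_{i-1}\},Tr)$ and $M_i=M_\varphi(W_i,y_i)$. Then, with $C$ independent of $\delta\in(0,1)$,
\[
\E\Big|M_\varphi(W,S)-\sum_iM_i\Big|\le\frac Cr\big(\delta|S|+\langle\one_S,\ell_\delta\tau\one_S\rangle\big)
\le\frac{C\delta|S|}r+\frac{C_\delta|S|^2}{r^2\Lambda}\,.
\]
\end{lemma}
\begin{proof}
We add the sources one at a time. Fix $i$, and put $Y=\{y_1,\dots,y_{i-1}\}$ and $\K=W_i\setminus W$. Let $a_v,a_v',a_v''$ be the values of $\varphi$ contributed by $v$ to $M_\varphi(W,Y\cup\{y_i\})$, $M_\varphi(W,Y)$ and $M_i$. Since $a'$ vanishes off $\K$ and $a''$ vanishes on $\K$, we have $a'_v+a''_v\le a_v$.

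If $a_v>a'_v$, there is a geodesic $\pi$ from $y_i$ to $v$ of length at most $Tr$. If $\pi$ avoids $\K$, then $a''_v=a_v$. Otherwise let $w$ be a vertex of $\pi\cap\K$ closest to $Y$. If $\dist_W(Y,w)\le\delta r$, then $a'_v\ge a_v-C\delta$. If not, a path with length in $[\delta r,Tr]$ joins $Y$ to $w$ and shares no edge with $\pi$. By the BK inequality, the expected number of $v$ in this last case is at most $C(\ell_\delta\tau)(S,y_i)U(Tr)$. Sum over $i$ and use $U(Tr)\le Cr$.
\end{proof}

The second lemma describes the effect of restoring one deleted vertex.

\begin{lemma}\label{lem-restore}
Let $y,z\notin W$ be distinct, and fix $\delta\le1/4$. Put $W'=W\cup\{z\}$, $\K=B_{W'}(y,Tr)$ and $\cA=\{\dist_W(y,z)\le\delta r\}$. Then $\P(\cA)\le2\tau(y,z)$, $\E[\,|\K|\mid\cA]\le C\delta r^2$, and
\[
\big|h(W,y)-h(W',y)-\E[\one_\cA\,h(W\cup\K,z)]\big|
\le\Big(C\delta+\frac{C_\delta}\Lambda\Big)\tau(y,z)+\frac{C_\delta}{r^2\Lambda}\,.
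\]
\end{lemma}
\begin{proof}
The bound on $\P(\cA)$ is \eqref{eq-thinning}. Let $M,M',M''$ denote $M_\varphi(W,y)$, $M_\varphi(W',y)$ and $M_\varphi(W\cup\K,z)$, with terms $a_v,a'_v,a''_v$ as before. If $a_v\ne a'_v$, then every geodesic from $y$ to $v$ passes through $z$. So BK gives $r\,\E[\one_{\cA^c}(M-M')]\le C\|\ell_\delta\|$.

Order the paths from $y$ to $z$ in $G\setminus W$ by length. On $\cA$, let $\pi_0$ be the first open one. Given $\pi_0$, the other edges are conditioned on a decreasing event. By Harris' inequality we may treat them as unconditioned when bounding increasing quantities. In particular $\E[\,|\K|\mid\pi_0]\le(\delta r+1)U(Tr)$. Exploring $\K$ determines $\cA$ and $M'$, and leaves $G\setminus(W\cup\K)$ unexplored. Therefore
\[
r\,\E[\one_\cA f(M'')]=\E[\one_\cA h(W\cup\K,z)]\,,\qquad r\,\E[\one_\cA M'M'']\le C\delta\,\P(\cA)\,.
\]

It remains to bound $|M-M'-M''|$ on $\cA$. We have $a_v=a'_v$ and $a''_v=0$ unless $z$ is joined to $v$ by a path of length at most $Tr$ that shares no edge with $\pi_0$. Given $\pi_0$, the expected number of such $v$ is at most $U(Tr)$. At most one of $a'_v,a''_v$ is nonzero, so $a'_v+a''_v\le a_v+C\delta$.

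Conversely, suppose $a_v>a'_v$, and let $\pi$ be the part after $z$ of a geodesic from $y$ to $v$. If $\pi$ avoids $\K$, then $a''_v\ge a_v$. Otherwise let $w\in\pi\cap\K$ minimize $\dist_{W'}(y,w)$. If this distance is at most $2\delta r$, then $a'_v\ge a_v-C\delta$. If not, follow a geodesic in $G\setminus W'$ from $y$ to $w$, starting at its last visit to $\pi_0$. This is a path with length in $[\delta r,Tr]$ that shares no edge with $\pi_0$ or $\pi$. By BK, the expected number of $v$ in this case is at most $Cr\|\ell_\delta\|U(Tr)^2\le C_\delta r/\Lambda$. Hence
$r\,\E[\one_\cA|M-M'-M''|]\le(C\delta+C_\delta/\Lambda)\P(\cA)$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Proposition~\ref{prop-forget}}}]
Let $\Gamma<\infty$ be the supremum of $\limsup|H(W,y)|$ over all sequences with $|W|=o(r^2\Lambda)$. By transitivity $H(\emptyset,y)=0$. Restore the vertices of $W$ one at a time using Lemma~\ref{lem-restore}. Given $\cA$, we have $|\K|\le r^2\sqrt\Lambda$ with probability $1-o(1)$. Letting $\delta\to0$ slowly, we obtain, for every such sequence,
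\begin{equation}\label{eq-step1}
|H(W,y)|\le(2\Gamma+o(1))\,\tau(y,W)+o(1)\,.
\end{equation}

The factor $\tau(y,W)$ may be large. We therefore let the cluster grow for a short time, until it reaches vertices where the corresponding factor is small on average. Fix a small $\delta$ and put $u=(1-\frac1{\delta r})p_c$. Let $\K$ be the $u$-cluster of $y$ in $G\setminus W$. Let $S=\{y_1,y_2,\dots\}$ be the vertices outside $W\cup\K$ that have a $p$-open edge to $\K$. Given $\K$, its boundary edges in $G\setminus W$ are $p$-open independently, with probability $\tilde p\le2/(m\delta r)$. Since $\chi(u)\le2\delta r$ and $\E|\K|^2\le\chi(u)^3$,
\[
\E|S|\le\tilde pm\chi(u)\le4\,,\qquad\E|S|^2\le C\delta r\,.
\]

Let $\varrho-1$ be the radius of the $u$-cluster $\K$ seen from $y$. For $v\notin\K$, the distances $\dist_W(y,v)$ and $\dist_{W\cup\K}(S,v)$ differ by at most $\varrho$. So
\[
|h(W,y)-\E h(W\cup\K,S)|\le\frac Cr\,\E\big[\,|\K|+|S|(\varrho\wedge r)\big]\le C\delta^{1/4}\,.
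\]
For the last step, split according to whether $\varrho>\sqrt\delta\,r$, and use Cauchy--Schwarz and \eqref{eq-arm}. Now apply Lemma~\ref{lem-split} to $(W\cup\K,S)$. The nonlinearity of $f$ costs at most $r\,\E\sum_{i<j}M_iM_j\le C\,\E|S|^2/r$. Thus
\begin{equation}\label{eq-step2}
|H(W,y)|\le\E\sum_i|H(W_i,y_i)|+C\delta^{1/4}+o(1)\,.
\end{equation}
By Markov's inequality, the expected number of $i$ with $|W_i\setminus W|>r^2\sqrt\Lambda$ is $o(1)$. For the other $i$, \eqref{eq-step1} and the bound $|H|\le C$ give
\[
|H(W_i,y_i)|\le C\big(1\wedge\tau(y_i,W)\big)+(2\Gamma+o(1))\,\tau(y_i,W_i\setminus W)+o(1)\,.
\]
We estimate the contributions of the three parts of $W_i$.

\emph{The set $W$.} The expected number of $y_i$ reached from a vertex of $\K$ within $u$-distance $\delta^2r$ of $y$ is at most $\tilde pmU(\delta^2r)\le C\delta$. The others contribute at most $C\tilde pm\|\ell_{\delta^2}\|\chi(q)|W|=o(1)$.

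\emph{The cluster $\K$.} By the tree-graph inequality and \eqref{eq-open},
\[
\E\sum_i\tau(y_i,\K)\le\tilde pm\chi(u)\,(\tau P\tau^2)(o,o)\le4\beta\,.
\]

\emph{The balls around the other $y_j$.} We have $\P(\dist(x,v)\le Tr)\le2\tau(x,v)+C\|\ell_{1/4}\|$. So these balls contribute to $\E\sum_i\tau(y_i,W_i\setminus W)$ at most
\[
2\,\E\sum_{i\ne j}\tau^2(y_i,y_j)+o(1)\le2(\tilde pm)^2\chi(u)\,(\tau_uP\tau^2P\tau_u)(o,o)+o(1)\,.
\]
Moreover,
\[
\tr(\tau_u^2P\tau^2P)\le\chi(u)\tr(\tau P\tau^2P)\le\chi(u)\tr(\tau^3P^2)\le3\beta\chi(u)V\,.
\]
The first inequality uses positive semidefiniteness and then the entrywise bound $\tau_u\le\tau$. The second is $ab^2+a^2b\le a^3+b^3$ in an eigenbasis of $\tau$. The third is \eqref{hyp-T} together with $1/m\le2\beta$. This contribution is therefore at most $96\beta+o(1)$.

Substituting in \eqref{eq-step2} and letting $\delta\to0$ gives $\Gamma\le200\beta\,\Gamma$. Hence $\Gamma=0$.
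\end{proof}

\subsection{The diffusion limit}
Explore from $o$, and pass to a subsequence along which the measures $r^{-1}\sum_R\E|S_R|\,\delta_{R/r}$ converge vaguely to a measure $\rho$. We may also assume that
\[
\Psi(\varphi)=\lim r\,\E\big(1-\e^{-M_\varphi(\emptyset,o)}\big)
\]
exists for every test function. Both are possible by \eqref{eq-moments}.

\begin{lemma}\label{lem-laplace}
For $\theta\in\{20,40\}$ we have $\int\e^{-\theta t}\rho(dt)=1/(\theta-1)+O(\beta)$.
\end{lemma}
\begin{proof}
Let $b(u,s)=\sum_y\E_u[\e^{-s\dist(o,y)};o\leftrightarrow y]$. Suppose that an edge of a geodesic from $o$ to $y$ is not pivotal for the event $\{\dist(o,y)\le t\}$, which occurs. Then it is bypassed by a path of length at most $t$ that shares no edge with the geodesic. Russo's formula, BK, \eqref{eq-open} and thinning give
\[
\Big|u\,\partial_u\E_u|B(o,t)|-\sum_y\E_u[\dist(o,y);\dist(o,y)\le t]\Big|\le C\beta r^2(1\vee u/q)^{5t}\,.
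\]
Average over $t$ with weights $(1-\e^{-s})\e^{-st}$, on the curve $u=p\e^{s-\theta/r}$, $0<s\le\theta/r$. On this curve $u>q$ implies $s\ge17/r$, while $(p/q)^{5t}\le\e^{11t/r}$. So $u\,\partial_ub+\partial_sb=O(\beta r^2)$ there. Integrating gives $b(p,\theta/r)=\chi(p\e^{-\theta/r})+O(\beta r)$, and we conclude by \eqref{eq-chi}.
\end{proof}

Together with $\rho[0,t]\le2\e^{3t}$, this shows that $\rho(\varphi_0)>0$. Proposition~\ref{prop-forget} can thus be written as
\begin{equation}\label{eq-rank-one}
h(W,y)=rZ(W,y)\,h(\emptyset,o)+o(1)\qquad\text{if }|W|=o(r^2\Lambda)\,.
\end{equation}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{thm-feller}}}]
(i) If $(W,S,k)$ is admissible, then $k=o(\Lambda)$, and $W\cup B_W(S,Tr)$ has expected size $o(r^2\Lambda)$. Lemma~\ref{lem-split} and \eqref{eq-rank-one}, applied to $\varphi$ and to $\varphi_0$, give
\begin{equation}\label{eq-mean}
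\E M_\varphi(W,S)=Z(W,S)\,\rho(\varphi)+o(k)\,.
\end{equation}

We must identify $\rho$. Every $z\ge0$ is a limit of masses $Z(\emptyset,S)$ with $|S|\le zr$. Indeed, for $\lfloor zr\rfloor$ independent uniform sources, the overlaps of their balls reduce the mean of $M_{\varphi_0}$ by only $O(\E|B(o,r)|^2/V)=o(1)$. Explore from such a set with $z=1$.

For almost every $s>0$, the measure $\rho$ has a finite derivative at $s$. There are then radii $R$ with $R/r\to s$ and $\E|S_R|=O(r)$. Apply \eqref{eq-mean} at radius $0$, and conditionally at radius $R$. The variables involved are bounded in $L^2$, and $|S_R|/r$ and $|X_R|/r^2$ are tight. We get $\rho(s+\cdot)=c(s)\rho$ for some $c(s)\ge0$. Testing against a continuous function shows that this identity extends to all $s\ge0$, with $c$ continuous and multiplicative. As $\rho$ has no atom at $0$, it follows that $\rho(dt)=\alpha\e^{gt}dt$. Lemma~\ref{lem-laplace} gives $\alpha,g=1+O(\beta)$. Now (i) follows from \eqref{eq-mean} by approximating $\one_{[0,t]}$.

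(ii) In the notation of Lemma~\ref{lem-split}, let $\Xi=\sum_iZ(W_i,y_i)$. Reveal the sets $W_1,W_2,\dots$ in turn. The product $\prod_i\e^{-M_i}/\E[\e^{-M_i}\mid W_i]$ is bounded and has mean $1$. So \eqref{eq-rank-one} gives
\[
\E\exp\big(-M_\varphi(W,S)+\Xi\,\Psi(\varphi)\big)\to1\,.
\]

We claim that $\Xi\to z$ in $L^1$. Use the test function $\varphi(t)=(1-t/\delta)_+$ with the same sets $W_i$. The conditional means of the $M_i$ add up to $\Xi\rho(\varphi)+o(1)$. By \eqref{eq-moments}, $\sum_iM_i$ differs from that sum by $O(\delta^{3/2})$ in $L^2$. On the other hand, $M_\varphi(W,S)$ has mean $z\rho(\varphi)+o(1)$, and variance $O(\delta^3)$ by Lemma~\ref{lem-conc}. Since $\rho(\varphi)\asymp\delta$, we get $\limsup\E|\Xi-z|\le C\sqrt\delta$, which proves the claim.

Thus $r^{-2}\sum_R|S_R|\delta_{R/r}$ converges to a random measure $\mu$ with Laplace functional $\e^{-z\Psi}$. Its law $Q_z$ depends only on $z$, and $Q_z*Q_{z'}=Q_{z+z'}$. Its mean is $z\rho$. By \eqref{eq-moments}, the $j$-th cumulant of $\mu[0,t]$ is at most $Czt^{2j-1}$ for $j=2,3$ and $t\le1$.

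By (i), radii $R$ as in the statement exist for every $s$. Let $(\mu,Z_s)$ be a joint subsequential limit. Applying the convergence just proved conditionally at $R$, we see that given $Z_s$ and $\mu|_{[0,s]}$, the measure $\mu(s+\cdot)$ has law $Q_{Z_s}$. The formulas for the mean and variance then show that $\mu[s,s+\delta]/(\alpha\delta)\to Z_s$ in probability as $\delta\to0$. Summing over a fine partition, they also show that $\mu(dt)=\alpha Z_t\,dt$.

So $Z$ is a stochastically continuous Markov process with the branching property, that is, a continuous-state branching process (see \cite[Chapter 12]{Ky}). Its mean is $z\e^{gs}$. All the cumulants here are nonnegative, so conditioning on $Z_s$ gives, for third cumulants,
\[
\operatorname{cum}_3(Z_s)\,\rho[0,s]^3\le\operatorname{cum}_3(\mu[s,2s])\le Czs^5\,.
\]
Hence $\operatorname{cum}_3(Z_s)=o(s)$, the jump measure vanishes, and $Z$ is Feller's diffusion. Finally, by \eqref{eq-arm}, an exploration from $r$ vertices dies within $r$ steps with probability at least $(1-C/r)^r$. So $\sigma>0$.
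\end{proof}

We work along this subsequence from now on, with $\beta$ so small that $2.6<\e^g<2.8$. Recall that $Z_s$ is a sum of a Poisson number of independent exponential variables. The Poisson mean is $z\e^{gs}/a_s$ and the exponential mean is $a_s=\sigma(\e^{gs}-1)/g$. Consequently, for $s\ge1$ and fixed $\theta>0$ and $0<a<b$,
\begin{equation}\label{eq-dual}
\E_z[\e^{-\theta Z_s};Z_s>0]\le Cz\e^{-gs}\,,\qquad\inf_{z\in[a,b]}\P_z(a<Z_s<b)\ge c\e^{-gs}\,.
\end{equation}
The rate of decay in \eqref{eq-dual} equals the rate of growth. This equality is the source of the constant $3$.

Some radius $R\in(t-r,t]$ has $\E|S_R|\le U(t)/r$, so $U(t+s)\le U(t)(1+U(s+r)/r)$ for $t\ge r$. Iterating with $s=Tr$ and letting $T\to\infty$ slowly gives
\begin{equation}\label{eq-U-long}
U(Jr)\le r\e^{gJ}N^{o(1)}\qquad(J\le10\log N)\,.
\end{equation}

\subsection{Thin balls and regular balls}
Explore from a single vertex in $G\setminus W$. The $j$-th \emph{annulus} consists of the radii in $[jr,(j+1)r)$, and its normalized volume is
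\[
\Delta_j=r^{-2}\sum_{jr\le R<(j+1)r}|S_R|\,.
\]
Let $\kappa=\inf\{j:\Delta_j>\log^2N\}$. The vertex is \emph{thin up to $J$} if $\kappa\ge J$ and $S_{Jr}\ne\emptyset$.

\begin{theorem}\label{thm-thin}
Let $1\le J\le10\log N$.
\begin{enumerate}[\rm(i)]
\item If $|W|\le r^2\log^4N$, a given vertex is thin up to $J$ with probability at most $r^{-1}\e^{-gJ}N^{o(1)}$.
\item For some $t_1=Jr+o(r\log N)$, the event
\[
\cE(o)=\big\{|B(o,Jr)|\le r^2\log^2N,\ \ r^2\log^5N\le|B(o,t_1)|\le r^2\log^{10}N\big\}
\]
has probability at least $r^{-1}\e^{-gJ}N^{-o(1)}$.
\end{enumerate}
\end{theorem}

The diffusion controls annuli of bounded normalized volume. The next lemma controls larger ones.

\begin{lemma}\label{lem-annuli}
Fix $A,\eta>0$ and let $1\le k\le N^{1-\eta}$. On the event $|X_{jr}|\le Ar^2(k+\log^4N)$,
\[
\P\big(\Delta_j\le k,\ |\Delta_{j+2}-\e^g\Delta_{j+1}|>\eta k\ \big|\ \cF_{jr}\big)\le C\e^{-ck}\,.
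\]
\end{lemma}
\begin{proof}
If $\Delta_j\le k$, there is a first radius $R$ in annulus $j$ with $|S_R|\le kr$, and $(X_R,S_R,k)$ is admissible. By Theorem~\ref{thm-feller}(i), $\E[\Delta_{j+2}-\e^g\Delta_{j+1}\mid\cF_R]=o(k)$. Apply Lemma~\ref{lem-conc}.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{thm-thin}}}]
(i) The event $S_r\ne\emptyset$ has probability at most $C/r$. We argue conditionally on $\cF_r$, and may assume $J\ge\sqrt{\log N}$. Fix a small $\theta>0$, and call $i<J$ \emph{heavy} if $\Delta_i>K$. We first show that for $K=K(\theta)$ large,
\begin{equation}\label{eq-heavy}
\P(\kappa\ge J\text{ and more than }\theta J\text{ indices are heavy}\mid\cF_r)\le\e^{-2J}\,.
\end{equation}

Call $j\in[2,J-2]$ a \emph{peak} if $\kappa>j$, $\Delta_j>K$ and $\Delta_{j\pm1}\le2\Delta_j$. Let $w_j=\Delta_j$ at peaks and $w_j=0$ elsewhere. If $w_j\in[k,2k]$, then $\Delta_{j-1}\le4k$ and $\e^g\Delta_j-\Delta_{j+1}\ge k/2$. By Lemma~\ref{lem-annuli}, there is therefore $c_1>0$, independent of $K$, with $\E[\e^{3c_1w_j}\mid\cF_{(j-1)r}]\le2$. Since $w_j$ is $\cF_{(j+2)r}$-measurable, H\"older's inequality over the residues modulo $3$ gives $\E[\exp(c_1\sum_jw_j)\mid\cF_r]\le2^J$.

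Suppose $\kappa\ge J$ and $i$ is heavy. Let $j<J$ maximize $2^{-|i-j|}\Delta_j$. Then $j$ is a peak or lies in $\{0,1,J-1\}$, and $|i-j|\le\log_2\Delta_j$. So the number of heavy indices is at most $C\frac{\log K}K\sum_jw_j+C\log\log N$. This proves \eqref{eq-heavy}.

Next fix a large integer $T$. For $1\le j\le J-T$, let
\[
\cA_j=\{\kappa>j,\ \Delta_j\le K,\ \Delta_{j+T-1}\le K,\ S_{(j+T)r}\ne\emptyset\}\,.
\]
We claim that eventually $\P(\cA_j\mid\cF_{jr})\le C_K\e^{-gT}$. Start at the first radius in annulus $j$ with $|S_R|\le Kr$, where the mass is at most $K$. If $\Delta_{j+T-2}\le\eta$, then some sphere in that annulus has size at most $\eta r$. By \eqref{eq-arm}, this case contributes at most $C\eta$. By Theorem~\ref{thm-feller}(ii), the other case asymptotically contributes at most the supremum, over $z\le K$ and $s\in[T-3,T-2]$, of
\[
\P_z\big(Z_s>0,\ \mu[s+1,s+2]\le K\big)\le\e^K\,\E_z[\e^{-\theta_0Z_s};Z_s>0]\,.
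\]
Here $\theta_0=-\log\E_1\e^{-\mu[1,2]}>0$. The claim follows from \eqref{eq-dual}, on taking $\eta=\e^{-gT}$.

If the vertex is thin up to $J$ and at most $\theta J$ indices are heavy, then in some residue class modulo $T$ at least $(1-2\theta)J/T-2$ of the events $\cA_j$ occur. Within one class they concern disjoint ranges of radii. So this has conditional probability at most
\[
T\,2^{J/T+1}\big(C_K\e^{-gT}\big)^{(1-2\theta)J/T-2}\,.
\]
Let $T\to\infty$ and then $\theta\to0$.

(ii) Choose $R\in[r,2r]$ with $\E|S_R|\le C$. The mass $Z$ at this radius satisfies $\E Z\ge c/r$, $\E Z^2\le C/r$ and $\P(Z>0)\le C/r$. Hence there are constants $0<a<b$ such that, with probability at least $c/r$, we have $Z\in[a,b]$, $|S_R|\le br$ and $|X_R|\le br^2$.

Fix $T$ large, and then $K\ge b$. Call a radius \emph{good} if the mass lies in $[a,b]$, the sphere has size at most $Kr$, and the ball has size at most $r^2\log^2N$. From a good radius, Theorem~\ref{thm-feller}(i) provides a step of length between $Tr$ and $(T+1)r$ after which the expected size of the sphere is at most $C\e^{gT}r$. The expected volume added is at most $C\e^{gT}r^2$. By Theorem~\ref{thm-feller}(ii) and \eqref{eq-dual}, the new mass lies in $[a,b]$ with probability at least $2c\e^{-gT}$. These constants do not depend on $T$ or $K$. So for $K=K(T)$ large, with probability at least $c\e^{-gT}$ the new mass lies in $[a,b]$, the new sphere has size at most $Kr$, and at most $Kr^2$ vertices were added.

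Repeat this until the radius first exceeds $Jr$. With probability at least $cr^{-1}(c\e^{-gT})^{J/T+1}$ we arrive at a good radius, with total volume $O(r^2\log N)$.

From there the diffusion survives with probability at least $c_2>0$, and then $\e^{-gt}Z_t$ has a positive limit. So for any $K_1$ there is $j_0=J+O(1)$ such that, with probability at least $c_2/2$,
\[
K_1\vee\Delta_{j_0-1}\le\Delta_{j_0}\qquad\text{and}\qquad\max_{J\le j\le j_0}\Delta_j=O(1)\,.
\]
Consider the next $\lceil5\log_2\log N\rceil$ annuli. At the first $j$ with $\Delta_{j+1}\notin[2\Delta_j,3\Delta_j]$ we would have $\Delta_j\ge\Delta_{j-1}\vee K_12^{j-j_0}$. Summing Lemma~\ref{lem-annuli} over $j$ and over dyadic values of $\Delta_j$, this has probability at most $c_2/4$ when $K_1$ is large. If there is no such $j$, then $\cE(o)$ holds, with $t_1$ the last radius of these annuli. Let $T\to\infty$ slowly.
\end{proof}

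Now let $W=\emptyset$ and fix a small $\eta>0$. A vertex with $\kappa\le10\log N$ is \emph{regular} if $\kappa\ge3$, $\Delta_\kappa\le4\log^2N$, and
\[
|\Delta_{j+1}/\Delta_j-\e^g|\le\eta\qquad\text{from }j=\kappa\text{ until }\Delta_j\text{ first exceeds }N^{1-\eta}\,.
\]
It is \emph{irregular} if $\kappa\le10\log N$ and one of these conditions fails.

\begin{lemma}\label{lem-regular}
A given vertex is irregular with probability $r^{-1}N^{-\omega}$.
\end{lemma}
\begin{proof}
By \eqref{eq-moments}, $\P(\kappa\le2)\le Cr^{-1}\exp(-c\log^2N)$. Otherwise condition on $\cF_r$ and $S_r\ne\emptyset$, which gives a factor $C/r$. The first failure is then an event of the kind in Lemma~\ref{lem-annuli}, with $j=O(\log N)$ and $k=2^i\log^2N$ for some $i\ge0$. Sum over $i$ and $j$.
\end{proof}

\section{The young giant component}\label{sec-young}

Define the growth rate
\begin{equation}\label{eq-gamma}
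\gamma=\frac1r\log\Big(\frac{U(2r)}{U(r)}-1\Big)\,.
\end{equation}

\begin{theorem}\label{thm-general}
There is an absolute $\beta_0>0$ with the following property. Suppose that $\epsilon\to0$, $N=\epsilon^3V\to\infty$, condition \eqref{hyp-T} holds with $\beta\le\beta_0$, and \eqref{hyp-M} holds. Then $\gamma=(1+O(\beta))\epsilon$. Moreover, w.h.p.\ $|\GC|\ge\epsilon VN^{-o(1)}$ and, for independent uniform $x,y\in\GC$,
\[
\diam(\GC)=\frac{3+o(1)}\gamma\log N\,,\qquad\dist(x,y)=\frac{1+o(1)}\gamma\log N\,.
\]
\end{theorem}

It suffices to prove this along a subsequence as in Theorem~\ref{thm-feller}. There $\gamma r\to g$, and we put
\[
L=g^{-1}r\log N\,.
\]

\subsection{Joining two balls}
Call $S$ \emph{efficient} in $G\setminus W$ if its $q$-cluster there has expected size at least $0.57\,r|S|$. The purpose of the constant is that $2\cdot0.57>1.1$. By \eqref{hyp-M}, the clusters of two efficient sets then cannot be spread over disjoint parts of $G$.

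\begin{proposition}\label{prop-meet}
Fix $\eta\in(0,\frac1{100})$ and let $k=N^{1/2+\eta}$. Let $S,S',W$ be disjoint, with $|S|\asymp|S'|\asymp kr$ and $|W|=O(kr^2)$. If $S$ and $S'$ are efficient in $G\setminus W$, then
\[
\P\big(\dist_W(S,S')>30\eta r\log N\big)=N^{-\omega}\,.
\]
\end{proposition}
\begin{proof}
We work in $G\setminus W$. Fix a small $\delta$, put $q_1=(1-\delta\epsilon)q$, and call a path \emph{long} if its length is at least $\delta r$. Let $\nu(v)$ be the probability that a long $q_1$-open path joins $S$ to $v$. Define $\nu'$ in the same way from $S'$.

By Russo's formula and BK, lowering $q$ to $q_1$ reduces the expected size of the cluster of $S$ by at most $C\delta r|S|$. Discarding short paths costs at most $U(\delta r)|S|$. So $\sum_v\nu(v)\ge0.565\,r|S|$, while $\nu\le1.11\,r|S|/V$ by \eqref{hyp-M}. The same holds for $\nu'$. Using $ab\ge a+b-1$ on $[0,1]^2$, we get
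\[
\langle\nu,P\nu'\rangle\ge0.022\,\Theta\,,\qquad\text{where }\Theta=r^2|S||S'|/V\,.
\]

For $u\in[q_1,q]$, let $\K$ be the $u$-cluster of $S$. Let $\K^\circ$ be the set of vertices joined to $S$ by a long $u$-open path. Put $\ell=\|\ell_{\delta/2}\|\le2r/V$ and
\[
Y=\sum_{v\in\K^\circ}(P\nu')(v)\,,\qquad Y'=\ell\,|S'|\sum_{v\in\K^\circ}(P\tau)(v,\K)\,.
\]
Note that $\K\setminus\K^\circ$ lies in the $u$-open ball of radius $\delta r$ around $S$. So by Lemma~\ref{lem-conc}, if $\delta$ is small,
\begin{equation}\label{eq-good}
Y\ge0.02\,\Theta\quad\text{and}\quad|\K|\le2r|S|
\end{equation}
except with probability $\zeta=C\e^{-ck}$.

If $v\in\K^\circ$ and $z\in\K$, then $z$ is either attached to the long path leading to $v$, or joined to $S$ disjointly from it. By BK and \eqref{eq-open},
\[
\E_uY'\le\ell\,|S'|\,\chi(q)|S|\,\big(\beta+|S|\,\ell\chi(q)\big)\le5\beta\Theta\le0.01\,\Theta\,.
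\]

Let $F(u)=\P_u(\K\cap S'=\emptyset)$. On this event, and given $\K$, the expected number of edges between $\K$ and the cluster of $S'$ is
\[
Q=\sum_{v\in\K}\sum_{w\sim v}\P_u(w\leftrightarrow S'\text{ off }\K)\,,
\]
where the probability refers to an independent configuration. In that configuration, cut a long path from $S'$ to $w$ at its first visit to $\K$, if there is one. One of the two pieces has length at least $\delta r/2$. So BK gives
\[
\nu'(w)\le\P_u(w\leftrightarrow S'\text{ off }\K)+\ell\,|S'|\,\tau(w,\K)+\ell uQ\,.
\]
Sum over $v\in\K^\circ$ and $w\sim v$ to obtain $mY\le(1+\ell um|\K|)Q+mY'$. Under \eqref{eq-good} we have $\ell|\K|=o(1)$, and so $Q\ge m(Y-Y')/2$.

Since $Y'$ is increasing, Russo's formula and Harris' inequality yield
\[
-F'(u)\ge\E_u[Q;\K\cap S'=\emptyset]\ge\frac m2\big(0.02\,\Theta(F-\zeta)-0.01\,\Theta F\big)=\frac{m\Theta}{200}(F-2\zeta)\,.
\]
As $(q-q_1)m\Theta\ge cN^{2\eta}$, we conclude that $F(q)=N^{-\omega}$.

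It remains to bound the length. A path of length at least $(8j+1)r$ can be cut in $(4r)^j$ ways into $j$ pieces with lengths in $(4r,8r]$, followed by a piece of length at least $r$. By BK, such a $q$-open path joins $S$ to $S'$ with probability at most $|S||S'|2^{-j}\|\ell_1\|$. This is $o(1)$ for $j=\lfloor(30\eta\log N-1)/8\rfloor$. The absence of a connection longer than $30\eta r\log N$ is a decreasing event, and so is the absence of a shorter one. By Harris' inequality, the latter has probability at most $2F(q)$.
\end{proof}

\begin{lemma}\label{lem-pair}
Fix $\eta>0$. For any $x,y$, the event that both have nonempty spheres of radius $r$, that $\kappa_x,\kappa_y\le10\log N$, and that
\[
\dist(x,y)>r(\kappa_x+\kappa_y)+(1+\eta)L
\]
has probability $r^{-2}N^{-\omega}$. The distance is allowed to be infinite.
\end{lemma}
\begin{proof}
We prove this for small $\eta$, with $C\eta$ in place of $\eta$ in the event. Let $k=N^{1/2+\eta}$. Explore from $x$. Let $j$ be the first index with $\Delta_j\ge k$, and let $R$ be the first radius with $R\ge(j+1)r$ and $|S_R|\le(\e^g+\eta)r\Delta_j$. Define $j',R'$ in the same way from $y$.

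On our event, a first failure of regularity of $x$ by annulus $j+2$ is detected before the ball comes within distance $r$ of $y$. By Lemma~\ref{lem-regular}, and \eqref{eq-arm} for $y$, this has probability $r^{-2}N^{-\omega}$. We discard this case and the symmetric one. Then $\Delta_j\le3k$, $R<(j+2)r$, the ball has volume $O(kr^2)$, and
\begin{equation}\label{eq-future}
\Delta_{j+2}\ge(\e^g-\eta)^2\Delta_j\,,\qquad R\le r\kappa_x+(\tfrac12+O(\eta))L\,.
\end{equation}

Explore the two balls up to $R$ and $R'$, and stop if they meet or if a failure of regularity is seen. By \eqref{eq-arm}, this is completed with probability at most $C/r^2$. Condition on the outcome. Let $S,S'$ be the two spheres and let $W$ be the union of the two interiors. On our event, the next $3r$ spheres around $S$ in $G\setminus W$ are spheres around $x$.

Suppose that $\alpha Z(W,S)<0.58(\e^g+\eta)\Delta_j$. By Theorem~\ref{thm-feller}(i), the volume of annulus $j+2$, computed in $G\setminus W$ and normalized, has conditional mean at most
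\[
0.58\,(\e^g+\eta)\,\e^g\,\frac{\e^g-1}g\,\Delta_j+o(k)\,.
\]
Since $0.58(\e-1)<1$ and $\beta,\eta$ are small, Lemma~\ref{lem-conc} shows that it satisfies \eqref{eq-future} with probability $N^{-\omega}$.

Otherwise $|S|\asymp kr$ and $\alpha Z(W,S)\ge0.58|S|/r$. By thinning, the $q$-cluster of $S$ has expected size at least
\[
\sum_t(q/p)^t\,\E|S_t|\ge(1-o(1))\,\frac{\alpha r^2Z(W,S)}{2-g}\ge0.57\,r|S|\,.
\]
So $S$ is efficient. The same alternative applies to $S'$, and Proposition~\ref{prop-meet} completes the proof.
\end{proof}

\subsection{The diameter of the giant component}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{thm-general}}}]
Recall that $V\sim r^3N$.

\emph{Upper bound.} We claim that for fixed $s\in(0,3]$ and all $x,y$,
\begin{equation}\label{eq-tail}
\P\big((1+s)L<\dist(x,y)<\infty\big)\le r^{-2}N^{-s+o(1)}\,.
\end{equation}
Let $J=\lfloor(s-\eta)L/r\rfloor$. The case $\kappa_x+\kappa_y\le J$ is covered by Lemma~\ref{lem-pair}. Otherwise, for some $J_1+J_2=J$, the vertices are thin up to $J_1$ and $J_2$, and the corresponding balls are disjoint. By symmetry assume $J_1\ge1$. Apply Theorem~\ref{thm-thin}(i) to $x$, and then to $y$ with $W=B(x,J_1r-1)$. If $J_2=0$, use \eqref{eq-arm} for $y$ instead. The resulting bound is $r^{-2}\e^{-gJ}N^{o(1)}$, and \eqref{eq-tail} follows on letting $\eta\to0$.

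By \eqref{eq-tail}, the expected number of pairs at a finite distance exceeding $(3+\eta)L$ is $o(r^4)$. On the event of Lemma~\ref{lem-volume}, a component of diameter greater than $(3+2\eta)L$ would contain at least $r^4$ such pairs. So w.h.p.\ there is no such component.

\emph{Uniqueness of the large component.} Call a component \emph{large} if it has at least $r^2\log^4N$ vertices. A vertex of a large component is regular, irregular, or thin up to $\lfloor10\log N\rfloor$. By Lemma~\ref{lem-regular} and Theorem~\ref{thm-thin}(i), the expected number of vertices of the last two kinds is $o(r^2)$. So w.h.p.\ every large component contains at least $r^2$ regular vertices. In particular it has size at least $r^2N^{1-\eta}$. By Lemma~\ref{lem-pair}, the expected number of disconnected pairs of regular vertices is $o(r^4)$. Hence w.h.p.\ there is at most one large component.

\emph{Lower bound.} Let $J=\lfloor(1-\eta)L/r\rfloor$. A \emph{trial} picks a uniform vertex $y$ and a uniform $\xi\in\{0,\dots,r-1\}$, and reveals a ball around $y$. The radius is $2Jr+\xi$ if $y$ is thin up to $J$, and $(\kappa_y+1)r+\xi$ if $\kappa_y<J$. In the remaining case the exploration dies before radius $Jr$, and we reveal the whole component.

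The ball of one trial has expected size $rN^{o(1)}$. Indeed, the first three annuli contribute $O(r)$. For each $2\le j<J$, the case $\kappa_y=j$ requires $S_r\ne\emptyset$ and a sphere of size at most $r\log^2N$ in annulus $j-1$. By \eqref{eq-arm} and \eqref{eq-moments} it contributes $O(r\log^3N)$, as does the case where the exploration dies. By Theorem~\ref{thm-thin}(i) and \eqref{eq-U-long}, the thin case contributes at most
\[
r^{-1}\e^{-g(J-1)}N^{o(1)}\cdot r\log^2N\cdot U((J+2)r)\le rN^{o(1)}\,.
\]
These bounds hold for $\xi=r-1$. Averaging over $\xi$, the outer sphere has expected size $N^{o(1)}$.

Run $\lceil rN^{1-\eta/2}\rceil$ trials in the same configuration. Let $X$ be the union of the interiors revealed so far, and $\partial$ the union of the outer spheres. W.h.p., throughout the process,
\begin{equation}\label{eq-budget}
|X|\le r^2N^{1-\eta/3}\,,\qquad|\partial|\le rN^{1-\eta/3}\,.
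\end{equation}
Take $t_1$ from Theorem~\ref{thm-thin}(ii). A trial \emph{succeeds} if $y$ is thin up to $J$, and $B(y,t_1)$ has at least $r^2\log^4N$ vertices and avoids the current $X\cup\partial$. Since $t_1\le2Jr$, the trial reveals whether it succeeds.

Condition on a history satisfying \eqref{eq-budget}. Resample the edges that touch $X$. This gives a configuration independent of the history; let $B'$ be the ball of radius $t_1$ around the new vertex $y$ in it. Condition on the event $\cE(y)$ in this configuration. By transitivity,
\[
\E|B'\cap\partial|\le r^2\log^{10}N\cdot|\partial|/V=o(1)\,.
\]
Also, a uniform geodesic from $y$ to a uniform vertex of $B'$ meets $X$ with probability at most $(t_1+1)|X|/V=o(1)$. So with probability $1-o(1)$, the ball $B'$ avoids $\partial$ and at least half of its vertices have a geodesic from $y$ that avoids $X$.

In the true configuration, an open path can enter $X$ only through $\partial$. So the true ball is the resampled ball computed in $G\setminus X$, and the trial succeeds. Thus, while \eqref{eq-budget} holds, each trial succeeds with conditional probability at least $r^{-1}N^{-1+\eta-o(1)}$. W.h.p.\ there are two successes, say $x$ and then $y$. Both lie in the unique large component, which is therefore $\GC$. As $B(y,Jr)$ avoids $B(x,2Jr)$, we have $\diam(\GC)>3Jr=(3-3\eta-o(1))L$.

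\emph{Typical distance.} We now know that $|\GC|\ge r^2N^{1-o(1)}$ w.h.p. By \eqref{eq-U-long} and \eqref{eq-tail}, the expected number of connected pairs whose distance lies outside $[(1-\eta)L,(1+\eta)L]$ is at most $r^4N^{2-\eta+o(1)}$. So w.h.p.\ they form a vanishing fraction of the pairs in $\GC$.
\end{proof}

\subsection{Tori and the hypercube}
By \cite[Proposition 1.2 and Theorem 1.3]{B2}, condition \eqref{hyp-T} holds on the graphs of Theorems~\ref{main-cube} and~\ref{main-torus} with $\beta=O(1/m+\lambda^3)$. The constant is absolute, except that for the spread-out torus it depends on $d$. It remains to check \eqref{hyp-M}.

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{main-torus}}}]
Take $\lambda$ small, with $\lambda^3\le1/m$. By \cite{HH}, $|p_c-p_c(\Z^d)|=O(V^{-1/3})$, so replacing one by the other multiplies $\epsilon$ by $1+o(1)$. The infrared bound of \cite[Section 6]{B2} gives $\hat\tau(\xi)\le C|\xi|^{-2}$ for all nonzero frequencies $\xi\in(2\pi/n)\Z^d\cap(-\pi,\pi]^d$.

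A path of length at least $\delta r$ can be cut into $d$ pieces in at least $c_\delta r^{d-1}$ ways. By BK and Fourier inversion,
\begin{equation}\label{eq-crude}
\|\ell_\delta\|\le C_\delta r^{1-d}V^{-1}\big(\chi(q)^d+Cn^{2d}\big)\le C_\delta\,r/V\,.
\end{equation}

To improve the constant, let $\theta=\delta/100$ and $u=(1-\frac1{\theta r})q$. Let $D(x,y)$ be the probability that $x$ and $y$ are joined by a $u$-open path of length at least $\theta r/1000$. Consider a $q$-open path of length at least $\delta r$. With conditional probability at least $0.99$, its first and last $u$-closed edges exist, are distinct, and lie at least $\theta r/1000$ steps from its ends. So by BK, entrywise,
\[
0.99\,\ell_\delta\le\big((q-u)m\big)^2\,DP\tau PD\,.
\]
The row sums of $D$ are at most $\chi(u)$, and $(q-u)m\chi(u)\le1+O(\beta)$ by \eqref{eq-chi}. Hence the zero frequency contributes at most $(1+O(\beta))r/V$ to the right-hand side. By \eqref{eq-crude}, $\sum_yD(o,y)^2\le C_\delta r^2/V$. So by Parseval's identity the other frequencies contribute at most $C_\delta n^2/V=o(r/V)$. This proves \eqref{hyp-M}, and Theorem~\ref{thm-general} applies.
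\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{main-cube} for $\epsilon<m^{-2}$}}]
We follow \cite{HN}. Let $P_{\rm nb}^t$ be the $t$-step kernel of the non-backtracking walk. By \cite{FH}, there is $t=O(m\log m)$ such that $\frac12(P_{\rm nb}^t+P_{\rm nb}^{t+1})\le(1+o(1))/V$. By \cite{HoS}, $p_c=1/(m-1)+O(m^{-3})$. Since $t=o(r)$, we may sum over the first $t$ or $t+1$ steps of a long path, and get
\[
\ell_\delta\le(1+o(1))\,\tfrac12(P_{\rm nb}^t+P_{\rm nb}^{t+1})\,\tau\le(1+o(1))\,\chi(q)/V\,.
\]
So \eqref{hyp-M} holds, and Theorem~\ref{thm-general} applies with $\gamma/\epsilon=1+O(\lambda^3)$. By \cite[Theorem 1.1]{B1}, replacing $\lambda$ by a smaller constant changes $\epsilon$ by $O(V^{-1/3})=o(\epsilon)$. Letting $\lambda\to0$ gives the stated constants.
\end{proof}

\section{Diameters in the supercritical hypercube}\label{sec-cube}

We now complete the proof of Theorem~\ref{main-cube} by treating $\epsilon\ge m^{-2}$. Here $\log N\sim\log V$, $pm\to1$ and $qm\le1+O(1/m)$. A path of length $r$ may be too short to equidistribute, so \eqref{hyp-M} can fail.

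Condition \eqref{hyp-weak} still holds. Let $s=2\lfloor r^{1/4}\rfloor\le2\sqrt m$. Then $\ell_\delta\le(qm)^sP^s\tau\le2P^s\tau$, and every entry of $P^s$ is at most $P^s(o,o)\le(s/m)^{s/2}\le m^{-s/5}$. We may therefore take $\Lambda=m^{s/6}$.

Beyond \eqref{hyp-weak}, condition \eqref{hyp-M} was used only twice: in \eqref{eq-mean} for $k>\log^4N$, and in Proposition~\ref{prop-meet}. We prove both again, using the expansion of small sets. For fixed $\eta>0$ there is $c>0$ such that, whenever $|Y|,|Y'|\le V^{1-\eta/2}$,
\begin{equation}\label{eq-sse}
\langle\one_Y,P^t\tau^i\one_{Y'}\rangle\le\chi(q)^i\,(\e^{-ct}+V^{-c})\sqrt{|Y||Y'|}\qquad(t,i\ge0)\,.
\end{equation}
To see this, expand in characters, which diagonalize both $P$ and $\tau$. For $c$ small, at most $V^{\eta/4}$ eigenvalues of $P$ exceed $\e^{-c}$ in absolute value. Each of them contributes at most $\chi(q)^i|Y||Y'|/V$.

Put $j=\lceil\log^2r\rceil$. Then $j=o(s)$, and $\e^{-cj}+V^{-c}$ is smaller than every power of $1/r$.

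\subsection{Mean growth of large balls}
Let $(W,S,k)$ be admissible with $k>\log^4N$. The error term in Lemma~\ref{lem-split} satisfies
\[
\langle\one_S,\ell_\delta\tau\one_S\rangle\le2\langle\one_S,P^j\tau^2\one_S\rangle=o(|S|)\,.
\]
Let $W_i'$ be the part of $W_i$ within Hamming distance $j$ of $y_i$. Its size is at most $(m+1)^j=o(\Lambda)$, so \eqref{eq-rank-one} applies to $(W_i',y_i)$. Put $Y=W\cup B_W(S,Tr)$. By BK,
\[
0\le h(W_i',y_i)-h(W_i,y_i)\le C\tau(y_i,W_i\setminus W_i')\le C(P^j\tau)(y_i,Y)\,.
\]
With probability $1-o(1)$ we have $|Y|\le kr^3$, and then \eqref{eq-sse} shows that these differences add up to $o(kr)$. They always add up to $O(kr)$. This proves \eqref{eq-mean}.

\subsection{Joining two balls}
In the setting of Proposition~\ref{prop-meet}, both $S$ and $S'$ have size $V^{1/2+\eta+o(1)}$, and $|W|=O(r|S|)$. We will find an open path of length $O(m)=o(r\log N)$ between them.

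Consider the rate-one random walk on the hypercube. Its transition probabilities at time $Am$ are products of $m$ factors $(1\pm\e^{-2A})/2$. Fix $A\ge1$ so that they all lie in $[V^{-1-\eta},V^{-1+\eta}]$, and let $b=\lceil30Am\rceil$.

Start the walk at a uniform vertex of $S$. If it avoids $W$ for its first $j$ jumps with probability $a$, then efficiency gives $0.57r\le U(j)+(qm)^ja\,\chi(q)$. So $a\ge0.55$. By \eqref{eq-sse}, it visits $W$ between jumps $j$ and $b$ with probability $o(1)$. Hence it avoids $W$ up to time $Am$ with probability at least $1/2$. The same holds from $S'$.

By reversibility, the walk from $S$ is in $S'$ at time $3Am$, having avoided $W$ in the first and last thirds of this time, with probability at least $|S'|V^{-1-\eta}/4$. We discard three events of much smaller probability.
\begin{itemize}
\item The walk meets $W$ in the middle third and ends in $S'$. This has probability at most $(Am+1)|W||S'|V^{-2+2\eta}$.
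\item The walk makes more than $b$ jumps. This has probability at most $V^{-2}$.
\item Within $b$ jumps, the walk visits more than $m/\sqrt{\log m}$ neighbors of some vertex. From a neighbor of a given vertex, the walk returns to a neighbor of it with probability at most $m\sum_{t=4}^{b+2}P^t(o,o)=O(1/m)$. So this event has probability at most $V(C/m)^{m/\sqrt{\log m}-1}\le V^{-2}$.
\end{itemize}

Let $\mathcal P$ be the set of loop-erasures of the remaining walks. The walks with a given loop-erasure $\pi$ have total probability at most
\[
|S|^{-1}m^{-|\pi|}\Big(\sum_{t\le b}P^t(o,o)\Big)^{b+1}\le C|S|^{-1}m^{-|\pi|}\,.
\]
Since $pm\to1$, the expected number of open paths in $\mathcal P$ is
\[
\sum_{\pi\in\mathcal P}p^{|\pi|}\ge|S||S'|V^{-1-\eta-o(1)}=V^{\eta-o(1)}\,.
\]

Fix $\pi\in\mathcal P$. We claim that the sum of $p^{|\pi'\setminus\pi|}$ over all paths $\pi'$ of length at most $b$ that meet $\pi$ is $\e^{o(m)}$. Splitting $\pi'$ at a common vertex, it is enough to consider paths that start at a given vertex of $\pi$.

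Such a path takes steps of three kinds. Steps along $\pi$ have weight $1$, and each run of them has at most two possible directions. The steps from a given vertex that land off $\pi$ have total weight at most $pm$. The other steps land on $\pi$, and have total weight at most $\zeta=pm/\sqrt{\log m}=o(1)$. A run along $\pi$ can start only at the beginning or after a step of the third kind. So the sum is at most
\[
(b+1)^2(1\vee pm)^b\sum_i\binom bi\binom{b+1}{i+1}2^{i+1}\zeta^i\le\e^{o(m)}\big(1+\sqrt{2\zeta}\big)^{2b}=\e^{o(m)}\,.
\]

By Janson's inequality \cite[Theorem 2.18]{JLR}, the probability that no path of $\mathcal P$ is open is at most $\exp(-V^{\eta-o(1)})$. This proves Proposition~\ref{prop-meet} in the present regime. The conclusions of Theorem~\ref{thm-general} follow, and letting $\lambda\to0$ as before completes the proof of Theorem~\ref{main-cube}.\qed

\end{document}
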